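\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Db}{D^b_{\mathrm{coh}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\sRHom}{\mathrm{R}\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\amp}{amp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
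\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\title{Canonical degrees of curves supporting admissible subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cA$ be an admissible subcategory of the derived category of a smooth projective variety $X$, with support $Z\neq X$. We show that $K_X\cdot C\geq -1$ for every one-dimensional irreducible component $C$ of $Z$. If $Z$ is a curve, this bound is attained, and unless $X$ is a surface another component has $K_X\cdot C>0$. Hence no curve in a Fano variety of dimension at least three supports an admissible subcategory, and an irreducible curve $Z\neq X$ supports one only if it is a $(-1)$-curve on a surface. On surfaces we prove that all components of $Z$ are negative smooth rational curves and, in characteristic zero, that the numerical Grothendieck group of $\cA$ has an orthonormal basis of $(-1)$-classes.
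\end{abstract}
\maketitle

\section{Introduction}

Blow-ups and flips produce admissible subcategories of $\Db(X)$ whose objects all live on a proper closed subset $Z\subset X$. One would like to know how closely an arbitrary subcategory of this kind resembles these examples. The birational picture is simplest when $Z$ is a curve: if the exceptional locus of a $K_X$-negative birational contraction of a smooth variety is a curve, then $X$ is a surface and the locus consists of $(-1)$-curves.

Building on work of Kawatani and Okawa \cite{KO}, Pirozhkov proved three restrictions on the support $Z\neq X$ of an admissible subcategory \cite[Thm.~1.1]{Pir25}. One-dimensional irreducible components of $Z$ are rational. If $Z$ is a curve, some component has $K_X\cdot C<0$. If moreover $X$ is a surface, some component has $C^2<0$. The sequel \cite{Pir26} generalizes the first statement to morphisms from $Z$ to abelian varieties. These results leave open, for instance, whether a rational curve in a Fano threefold can be the support of an admissible subcategory. We strengthen all three statements.

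\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety over an algebraically closed field $\kk$, and let $\cA\subset\Db(X)$ be a nonzero admissible subcategory with support $Z\neq X$.
\begin{enumerate}
\item Every one-dimensional irreducible component $C$ of $Z$ satisfies $K_X\cdot C\geq-1$.
\item If $\dim Z=1$, then some component of $Z$ satisfies $K_X\cdot C=-1$. If in addition $\dim X\geq3$, then another component satisfies $K_X\cdot C>0$.
\item If $\dim X=2$, then every component of $Z$ is a smooth rational curve with $C^2<0$, and the $(-1)$-curves in $Z$ are pairwise disjoint.
\item If $\dim X=2$ and $\operatorname{char}\kk=0$, then $c_1$ identifies the numerical Grothendieck group of $\cA$ with the lattice spanned by effective divisors $D_1,\dots,D_r$ $(r\geq0)$ supported on $Z$ such that
\[ D_i\cdot D_j=-\delta_{ij},\qquad K_X\cdot D_i=-1. \]
\end{enumerate}
\end{theorem}

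Claim (1) is Theorem~\ref{thm:bound}. It allows $Z$ to have other components of any dimension, and it is sharp (Example~\ref{ex:sharp}). Claim (2), which is the central result, combines Theorems~\ref{thm:attained} and~\ref{thm:surface}. Claim (3) is Theorem~\ref{thm:negative}; it confirms the expectation stated in \cite[Rem.~8.14]{Pir25}. Claim (4) is Theorem~\ref{thm:lattice}. It shows that the intersection form is negative definite on the classes of objects of $\cA$, although it may be indefinite on the components of $Z$ \cite[Ex.~8.15]{Pir25}.

Claim (2) has the following consequence, of which the case of nef $K_X$ is \cite[Cor.~7.3]{Pir25}.

\begin{corollary}\label{cor:fano}
Suppose that $\dim X\geq3$ and that $-K_X$ or $K_X$ is nef; for example, $X$ is Fano or has Picard number one. Then no nonzero admissible subcategory of $\Db(X)$ is supported on a curve.
\end{corollary}

The structure sheaf of a $(-1)$-curve is exceptional, so (2) and (3) also settle the case of an irreducible curve, with no assumption on $K_X$.

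\begin{corollary}\label{cor:irreducible}
An irreducible curve $C\subsetneq X$ is the support of an admissible subcategory if and only if $X$ is a surface and $C$ is a $(-1)$-curve.
\end{corollary}

Our results stop short of a full answer to the following question.

\begin{question}\label{q}
Suppose that $\dim Z=1<\dim X$. Must $X$ be a surface, and must the Euler form of $\cA$ be nonzero?
\end{question}

Theorem~\ref{thm:surface} answers both parts positively when no component of $Z$ is $K_X$-positive. We do not know the answer in the remaining case. For subcategories supported on the exceptional locus of a birational morphism of surfaces, a positive answer is announced in \cite{Kri}. We do not use that preprint, since its Lemma~2.1 fails.\footnote{On the blow-up $\pi$ of a K3 surface $S$ at a point, with exceptional curve $E$, the subcategory $\pi^*\Db(S)\otimes\OO(E)$ neither lies in $\pi^*\Db(S)$ nor contains an exceptional object.}

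The main difficulty is that $\cA$ could be invisible to Euler characteristics. Indeed, the Euler form vanishes on objects supported on a curve as soon as $\dim X\geq3$. We use instead the amplitude of a complex, that is, the distance between its extreme cohomological degrees. For (1) it isolates a cohomology sheaf shared by the two projections of a skyscraper sheaf. For (2) it shows that the intersection of $Z$ with a transversal slice is cut out in the slice by a single equation.

\textbf{Structure of the paper}. Section~\ref{sec:prelim} contains two preliminary lemmas. Sections~\ref{sec:bound} and~\ref{sec:curves} treat ambient varieties of any dimension and prove (1) and (2). Section~\ref{sec:rigid} studies rigid torsion sheaves on surfaces and proves (3). In Section~\ref{sec:lattice} we prove (4) by applying the same results to a generic deformation of a neighborhood of $Z$.

\textbf{Notation}. Throughout, $X$, $\cA$ and $Z$ are as in Theorem~\ref{thm:main}, $n=\dim X$, and $\omega=\OO_X(K_X)$. Pullbacks, duals and tensor products of complexes are derived. A complex is \emph{acyclic} if its hypercohomology vanishes.

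\section{Projections and amplitude}\label{sec:prelim}

Let $\cB={}^\perp\cA$, so that $\RHom(B,A)=0$ for $B\in\cB$ and $A\in\cA$. Every $E\in\Db(X)$ has a projection triangle
\[ B_E\to E\to A_E\to B_E[1],\qquad B_E\in\cB,\quad A_E\in\cA, \]
and $\RHom(A_E,A)=\RHom(E,A)$ for $A\in\cA$. For a skyscraper sheaf $E=\OO_p$ we write $B_p$ and $A_p$. The support $Z$ is the union of the supports of all objects of $\cA$; it is closed.

\begin{lemma}[{\cite[Lem.~3.8, 3.10, 3.12]{Pir25}}]\label{lem:points}
The support of an object of $\cA$ has no isolated points. For a closed point $p\in Z$ we have $p\in\supp A_p$, and $[A_p]=0$ in $K_0(\cA)$.
\end{lemma}

\begin{proof}
Only the last claim needs a comment, since the reference states it in $K_0(X)$. Take a finite map $g$ from a smooth projective curve to $X$ whose image contains $p$ and is not contained in $Z$. A point over $p$ is linearly equivalent to a divisor disjoint from $g^{-1}(Z)$. Hence $[\OO_p]$ is an integral combination of classes $[\OO_q]$ with $q\notin Z$, and for these points $A_q=0$.
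\end{proof}

The \emph{amplitude} $\amp M$ of a nonzero bounded complex is the difference between the largest and the smallest degree in which it has nonzero cohomology. We use the following form of the Auslander--Buchsbaum formula.

\begin{lemma}\label{lem:amp}
Let $R$ be a Noetherian local ring and $M\neq0$ a bounded complex with cohomology of finite length. Let $P=(P^a\to\dots\to P^b)$ be a minimal complex of finite free modules with $P^a,P^b\neq0$. Then $\amp(P\otimes M)=\amp M+b-a$.
\end{lemma}

\begin{proof}
Let $i\leq j$ be the extreme degrees of $H^*(M)$. The spectral sequence with $E_1^{s,t}=P^s\otimes H^t(M)$ shows that $H^*(P\otimes M)$ lies in degrees $[a+i,b+j]$, and that in the two extreme degrees it equals
\[ \ker\bigl(P^a\otimes H^i(M)\to P^{a+1}\otimes H^i(M)\bigr),\quad \operatorname{coker}\bigl(P^{b-1}\otimes H^j(M)\to P^b\otimes H^j(M)\bigr). \]
By minimality the kernel contains $P^a\otimes\operatorname{soc}H^i(M)\neq0$. The cokernel is nonzero by Nakayama's lemma.
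\end{proof}

\section{A lower bound for the canonical degree}\label{sec:bound}

In this section $C$ is a one-dimensional irreducible component of $Z$, and $\nu\colon\widetilde C\to X$ is its normalization. By \cite[Thm.~6.5]{Pir25}, which holds in any characteristic, $\widetilde C\simeq\PP^1$. Local cohomology lets us ignore the other components of $Z$.

\begin{lemma}\label{lem:local}
Let $F\in\Db(X)$ be an acyclic complex supported on $Z$, and let $L$ be a line bundle on $\widetilde C$. Suppose that some morphism $F\to\nu_*L$ induces a nonzero map $\cH^0(F)\to\nu_*L$. Then $H^1(\widetilde C,L)=0$.
\end{lemma}

\begin{proof}
Choose a point $q\in C$ at which $Z$ is smooth and $\cH^0(F)\to\nu_*L$ is surjective. Near $q$ the set $Z$ is a curve, so $H^s_q$ vanishes for $s\geq2$ on sheaves supported on $Z$. Therefore the first two maps in
\[ H^1_q(\tau_{\leq0}F)\to H^1_q(\cH^0(F))\to H^1_q(\nu_*L)\to H^1(\widetilde C,L) \]
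are surjective. So is the third, because $\widetilde C\setminus\{q\}$ is affine. The composition factors through $H^1(X,F)=0$.
\end{proof}

\begin{theorem}\label{thm:bound}
We have $K_X\cdot C\geq-1$.
\end{theorem}

\begin{proof}
Fix a point $p\in C$ at which $Z$ is smooth. Put $A=A_p$ and $B=B_p[1]$, and let $\phi\colon A\to B$ be the connecting morphism. It is an isomorphism away from $p$.

By Lemma~\ref{lem:points}, the stalk of $A$ at the generic point of $C$ is nonzero, and the alternating sum of the lengths of its cohomology modules is zero. So this stalk has amplitude at least $1$. The local ring $\OO_{X,C}$ is regular of dimension $n-1$. Lemma~\ref{lem:amp}, applied to the Koszul resolution of its residue field, shows that the generic stalk of $\nu^*A$ has amplitude at least $n$.

On the other hand, $\nu^*\OO_p$ has cohomology only in degrees $1-n,\dots,0$. Hence for some $j$ the sheaf $\cH^j(\nu^*A)$ has positive rank and $\cH^{j+1}(\nu^*\OO_p)=0$. The map $\cH^j(\nu^*A)\to\cH^j(\nu^*B)$ is then surjective and generically bijective. It identifies the torsion-free quotients of both sheaves with one vector bundle $V\neq0$.

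A complex on a smooth curve is the direct sum of its shifted cohomology sheaves, and the torsion of a coherent sheaf splits off. Thus $V[-j]$ is a direct summand of both $\nu^*A$ and $\nu^*B$, which gives a morphism
\[ \sRHom(A,B)\to\nu_*\sRHom(\nu^*A,\nu^*B)\to\nu_*\sEnd(V) \]
sending $\phi$ to $\mathrm{id}_V$. Since $\widetilde C\simeq\PP^1$, the bundle $V$ has a direct summand of rank one. The corresponding matrix entry $\sEnd(V)\to\OO_{\widetilde C}$ sends $\mathrm{id}_V$ to $1$. Composing and twisting by $\omega$, we obtain a morphism
\[ \sRHom(A,B\otimes\omega)\to\nu_*\nu^*\omega \]
which is nonzero on $\cH^0$. Its source is supported on $Z$. It is acyclic, because its hypercohomology is Serre dual to $\RHom(B,A)=0$. Lemma~\ref{lem:local} gives $H^1(\PP^1,\nu^*\omega)=0$, that is, $K_X\cdot C\geq-1$.
\end{proof}

\begin{example}\label{ex:sharp}
Every value $K_X\cdot C\geq-1$ occurs on threefolds. Blow up a point of $\PP^1\times\PP^2$. Let $E$ be the exceptional divisor, and let $\ell$ be the strict transform of the curve $\PP^1\times\{\mathrm{pt}\}$ through the center. The normal bundle of $\ell$ is $\OO(-1)^{\oplus2}$, so $\OO_\ell$ is spherical. The spherical twist \cite{ST} of $\OO_E$ along $\OO_\ell$ is an exceptional object with support $E\cup\ell$. Now blow up $m$ lines which meet $\ell$ and lie in distinct general fibers $\{t\}\times\PP^2$. The pullback of our object is exceptional. The one-dimensional components of its support are $m$ fibers of canonical degree $-1$ and the strict transform of $\ell$, of canonical degree $m$.
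\end{example}

\section{One-dimensional supports}\label{sec:curves}

In this section $\dim Z=1$. The complexes supported on $Z$ form the category $D^b(\mathrm{Coh}_Z X)$, see \cite[Prop.~3.3]{Pir25}. Line bundles on the formal completion $\widehat X$ of $X$ along $Z$ therefore act on them by autoequivalences, and morphisms of such line bundles give natural transformations. We need Pirozhkov's invariance theorem in the following form.

\begin{proposition}[{\cite[Thm.~5.8, Lem.~4.5]{Pir25}}]\label{prop:invariance}
If a line bundle $L$ on $\widehat X$ has degree zero on every component of $Z$, then $\cA\otimes L\subset\cA$.
\end{proposition}

The reference speaks of $\mathrm{Pic}^0$ of a thickening of $Z$. This is the group of line bundles of multidegree zero by \cite[\S9.2]{BLR}.

Fix a smooth very ample divisor $j\colon H\hookrightarrow X$ which meets $Z$ transversally at smooth points of $Z$. Its completion along $Z$ is a disjoint union of Cartier divisors $Y_p\subset\widehat X$, indexed by $p\in H\cap Z$. The line bundle $\OO(Y_p)$ has degree one on the component through $p$ and degree zero on the others. The ring $R_p=\OO_{H,p}$ is regular of dimension $n-1\geq1$. For a complex $A$ supported on $Z$ we have
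\[ j^*A=\bigoplus_{p\in H\cap Z}\rho_p(A), \]
where $\rho_p(A)$ is a complex of $R_p$-modules with cohomology of finite length.

For $\Sigma\subset H\cap Z$ and $Y=\sum_{q\in\Sigma}Y_q$ there is a distinguished triangle
\begin{equation}\label{eq:slice}
A(-Y)\to A\to\bigoplus_{q\in\Sigma}j_*\rho_q(A).
\end{equation}
To see this, apply the octahedral axiom to $A(-H)\to A(-Y)\to A$. The cone of the composition is $j_*j^*A$, the cone of the first map is supported off $\Sigma$, and the cone of the second is supported on $\Sigma$.

\begin{lemma}\label{lem:represent}
For $p\in H\cap Z$ there are a nonzero object $G_p\in\cA$ and an element $u\in H^0(\rho_p(G_p))$ such that
\[ \Ext^i(G_p,A)\to H^i(\rho_p(A)),\qquad \psi\mapsto\rho_p(\psi)(u), \]
is bijective for all $A\in\cA$ and all $i$.
\end{lemma}

\begin{proof}
On $\cA$ the functor $A\mapsto H^0(H,j^*A)=\Hom(\OO_H^\vee,A)$ is corepresented by the projection of $\OO_H^\vee$. Since $\cA$ is idempotent complete, its direct summand $H^0\circ\rho_p$ is corepresentable too, and Yoneda's lemma provides $u$. This summand is nonzero because $p\in Z$.
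\end{proof}

\begin{theorem}\label{thm:attained}
Some component $C$ of $Z$ satisfies $K_X\cdot C=-1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:bound} it suffices to find a $K_X$-negative component. This is \cite[Thm.~7.2]{Pir25}; we repeat the argument in a form which does not involve the characteristic. If there is no such component, then $\omega(-Y)$ has multidegree zero for some effective combination $Y$ of the divisors $Y_q$. For $p\in Z$, the space $\Hom(A_p(-Y),B_p[1])$ is dual to $\Ext^{n-1}(B_p,A_p\otimes\omega(-Y))$, which vanishes by Proposition~\ref{prop:invariance}. So the composition $A_p(-Y)\to A_p\to B_p[1]$ is zero. But it is an isomorphism outside a finite set. Hence $A_p$ has finite support, contradicting Lemma~\ref{lem:points}.
\end{proof}

In the next proof the slices $Y_q$ play the role of an anticanonical divisor. Restriction to an anticanonical divisor was used to study admissible subcategories of del Pezzo surfaces in \cite{Pir20}, by way of Addington's results on spherical functors \cite{Add}. The complex $J$ below is the value of the corresponding twist on the structure sheaf, but we will not need that theory.

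\begin{theorem}\label{thm:surface}
Suppose that $K_X\cdot C\leq0$ for every component $C$ of $Z$. Then $n=2$, and $\cA$ contains a nonzero object $G$ with $\Ext^i(G,G)=0$ for $i\neq0$. In particular, the Euler form of $\cA$ is nonzero.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:bound} every component has canonical degree $0$ or $-1$. Let $\Sigma\subset H\cap Z$ consist of one point on each component of degree $-1$, and put $Y=\sum_{q\in\Sigma}Y_q$. Then $L=\omega(Y)$ has multidegree zero. By Theorem~\ref{thm:attained} we can pick $p\in\Sigma$. Put
\[ G=G_p,\qquad R=R_p,\qquad M=\rho_p(G). \]
Then $H^*(M)=\Ext^*(G,G)\neq0$. Define a perfect complex $J$ of $R$-modules by the triangle
\begin{equation}\label{eq:J}
J\to R\xrightarrow{\;u\;}M.
\end{equation}
We will show that $J\simeq R$ by computing $N^i=\Ext^i(G,G(-Y))$ in two ways.

First, $G\otimes L\in\cA$ by Proposition~\ref{prop:invariance}, and $\rho_p(G\otimes L)\simeq M$. Serre duality and Lemma~\ref{lem:represent} give
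\begin{equation}\label{eq:first}
N^i\simeq\Ext^{n-i}(G,G\otimes L)^*\simeq H^{n-i}(M)^*.
\end{equation}

Second, consider the maps
\[ \Ext^i(G,G)\xrightarrow{\;\alpha^i\;}\bigoplus_{q\in\Sigma}\Ext^i_{R_q}(\rho_q(G),\rho_q(G))\xrightarrow{\;\beta^i\;}H^i(M). \]
Here $\alpha^i$ is restriction, and $\beta^i$ is the projection to the summand $q=p$ followed by evaluation at $u$. Lemma~\ref{lem:represent} says that $\beta^i\alpha^i$ is bijective. So every $\alpha^i$ is injective, and the long exact sequence obtained from \eqref{eq:slice} gives
\[ N^{i+1}\simeq\operatorname{coker}\alpha^i\simeq\ker\beta^i. \]
Also, every evaluation map $\Ext^i_R(M,M)\to H^i(M)$ is surjective. By \eqref{eq:J} its kernel is $\Ext^{i-1}_R(J,M)$. We obtain embeddings of vector spaces
\begin{equation}\label{eq:second}
H^{i-1}(J^\vee\otimes M)\hookrightarrow N^{i+1}.
\end{equation}

Together, \eqref{eq:first} and \eqref{eq:second} show that $\amp(J^\vee\otimes M)\leq\amp M$. As $M$ has finite length and $\dim R\geq1$, the map $J\to R$ is an isomorphism over the fraction field of $R$. In particular $J\neq0$. By Lemma~\ref{lem:amp} the minimal free complex representing $J^\vee$ has just one term. Passing to the fraction field, we see that this term has rank one and sits in degree zero. Thus $J\simeq R$.

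It follows that $M\simeq R/(f)$ for some nonzero $f\in R$. This module is nonzero and has finite length, so $\dim R=1$ by Krull's principal ideal theorem. Hence $n=2$, and $\Ext^*(G,G)\simeq R/(f)$ is concentrated in degree zero.
\end{proof}

\begin{remark}
The category $\cA$ is an orthogonal direct sum of admissible subcategories supported on the connected components of $Z$. So Theorems~\ref{thm:attained} and~\ref{thm:surface} apply to each one-dimensional connected component separately, whatever the dimension of the others.
\end{remark}

\section{Rigid torsion sheaves on surfaces}\label{sec:rigid}

We call a sheaf $F$ \emph{rigid} if $\Ext^1(F,F)=0$. That rigidity forces negativity of the supporting curves is a known principle; see \cite{CJ} for torsion exceptional sheaves and \cite{HP} for structure sheaves of divisors. We need finer information, which comes from the following local statement. It is close in spirit to the classification of rigid modules over reduced plane curve singularities in \cite{BIKR}.

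\begin{lemma}\label{lem:cyclic}
Let $R=\kappa[[x,y]]$ with $\kappa$ algebraically closed, and let $F$ be a finitely generated $R$-module of pure dimension one. If $\Ext^1_R(F,F)$ has no nonzero submodule of finite length, then $F\simeq\bigoplus_{i=1}^sR/(g_i)$ with $g_{i+1}$ dividing $g_i$.
\end{lemma}

\begin{proof}
The hypothesis passes to direct summands. Suppose first that $F$ is indecomposable, with minimal resolution $\varphi\colon R^m\to R^m$. The module $\Ext^1_R(F,F)$ is the cokernel of
\[ \partial\colon\mathrm{Mat}_m(R)\times\mathrm{Mat}_m(R)\to\mathrm{Mat}_m(R),\qquad(a,b)\mapsto a\varphi-\varphi b. \]
It is torsion and has projective dimension at most one, so the image of $\partial$ is free of rank $m^2$. Hence the algebra $\ker\partial$ is a direct summand of rank $m^2$ in the source of $\partial$. Its image $\mathfrak l$ in $\mathrm{Mat}_m(\kappa)\times\mathrm{Mat}_m(\kappa)$ therefore has dimension $m^2$.

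By minimality the null-homotopic pairs $(\varphi h,h\varphi)$ map to zero in $\mathfrak l$. So $\mathfrak l$ is a quotient of the local ring $\mathrm{End}_R(F)$. Its radical has codimension one and, in suitable bases, consists of pairs of strictly upper triangular matrices. Thus $m^2\leq1+m(m-1)$, and $m=1$.

In general $F$ is therefore a sum of cyclic modules. Let $R/(g)$ and $R/(h)$ be two summands, and let $e=\gcd(g,h)$. The module $\Ext^1_R(R/(g),R/(h))=R/(g,h)$ contains a copy of $R/(g/e,h/e)$, which has finite length and so vanishes. Hence one of $g,h$ divides the other.
\end{proof}

In the next two propositions $S$ is a smooth surface over an algebraically closed field, either algebraic or quasi-compact rigid analytic. The analytic case is needed only in Section~\ref{sec:lattice}. The proofs use only local algebra and the cohomology of coherent sheaves on projective curves, so by GAGA they are the same in both cases.

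\begin{proposition}\label{prop:rigid}
Let $F$ be a rigid sheaf of pure dimension one on $S$ with projective support. Then every component of $\supp F$ is a smooth rational curve of negative self-intersection, and the $(-1)$-curves among them are pairwise disjoint.
\end{proposition}

\begin{proof}
The local-to-global spectral sequence gives
\[ H^1(\sEnd F)=0,\qquad H^0(\sExt^1(F,F))=0. \]
In particular $\sExt^1(F,F)$ is pure, so Lemma~\ref{lem:cyclic} applies to each completed stalk of $F$. The complex $\sRHom(F,F)$ is self-dual and both of its cohomology sheaves are pure. Hence $\sExt^1(F,F)\simeq\sExt^1(\sEnd F,\OO_S)$. It follows that every quotient $Q$ of $\sEnd F$ satisfies
\begin{equation}\label{eq:quotients}
H^1(Q)=0,\qquad H^0(\sExt^1(Q,\OO_S))=0.
\end{equation}

The Fitting ideals of $F$ are locally generated by the products $g_ig_{i+1}\cdots g_s$. So each $g_i$ is a local equation of a divisor on $S$. Let $D$ be the divisor given by $g_1$, and let $C$ be a component of $D$, with local equation $f$. Then $g_i=f^{a_i}h_i$ with $h_i$ prime to $f$. Consider the subsheaf
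\[ V_C=\mathcal I_{D-C}\cdot F\subset F. \]
The summand $R/(g_i)$ contributes to it a copy of $R/(f)$ if $a_i=a_1$, and zero otherwise. Thus $V_C$ is a nonzero vector bundle on $C$, and the restriction map $\sEnd F\to\sEnd V_C$ is surjective at general points of $C$.

Compose this map with the trace $\sEnd V_C\to\OO_C$. The result is surjective everywhere, since the projector $e$ onto $R/(g_1)$ goes to $1$. By \eqref{eq:quotients} we get $H^1(\OO_C)=0$ and $H^0(\OO_C(C))=0$. Hence $C\simeq\PP^1$ and $C^2<0$.

Now let $C_1\neq C_2$ be $(-1)$-curves in the support, and let $Q$ be the image of $\sEnd F$ in $Q'=\sEnd V_{C_1}\oplus\sEnd V_{C_2}$. The sheaf $\sExt^1(Q',\OO_S)$ is the sum of the bundles $\sEnd V_{C_i}\otimes\OO_{C_i}(-1)$, so it has Euler characteristic zero. Therefore $\chi(\sExt^1(Q,\OO_S))$ is the length of $Q'/Q$, and \eqref{eq:quotients} forces $Q=Q'$. At a common point of $C_1$ and $C_2$, multiplying by $e$ on both sides would then show that $R/(g_1)\to R/(f_1)\oplus R/(f_2)$ is surjective. This is impossible, as the target is not cyclic.
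\end{proof}

For a coherent sheaf $F$ let $\overline F$ be its quotient by the maximal zero-dimensional subsheaf. Locally, $\overline F$ has projective dimension at most one.

\begin{proposition}\label{prop:cohomology}
Let $B\to E\to A$ be a distinguished triangle of perfect complexes on $S$ with $\RHom(B,A)=0$. Suppose that $E$ is a sheaf of pure dimension one, that $\supp A$ is projective of dimension at most one, and that $\supp E\cap\supp A$ is finite. Then $\bigoplus_j\overline{\cH^j(A)}$ is rigid.
\end{proposition}

\begin{proof}
Put $F=\bigoplus_j\cH^j(A)$ and $G=\bigoplus_j\cH^j(B)$. We have $\Ext^s(G,F)=0$ for $s\geq3$, since $\sExt^2(G,F)$ has finite support. So in the spectral sequence
\[ E_2^{s,t}=\bigoplus_i\Ext^s(\cH^i(B),\cH^{i+t}(A))\Rightarrow\Ext^{s+t}(B,A) \]
the column $s=1$ survives, and $\Ext^1(G,F)=0$ (compare \cite[Lem.~8.12]{Pir25}).

A class in $\Ext^1(\overline G,\overline F)$ lifts to $\Ext^1(\overline G,F)$, because $\Ext^2(\overline G,-)$ vanishes on zero-dimensional sheaves. Its image in $\Ext^1(G,\overline F)$ thus comes from $\Ext^1(G,F)=0$. But $\Ext^1(\overline G,\overline F)\to\Ext^1(G,\overline F)$ is injective, as $\overline F$ is pure. Hence $\Ext^1(\overline G,\overline F)=0$.

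The triangle gives an exact sequence $E\to F\to G\to E$, whose first map has zero-dimensional image. Since $E$ is pure, we get an exact sequence $0\to\overline F\to\overline G\to I\to0$ with $I\subset E$. The sheaf $I$ has projective dimension at most one and its support meets $\supp F$ in a finite set, so $\Ext^2(I,\overline F)=0$. Therefore $\Ext^1(\overline F,\overline F)$ is a quotient of $\Ext^1(\overline G,\overline F)=0$.
\end{proof}

\begin{theorem}\label{thm:negative}
If $n=2$, then every component of $Z$ is a smooth rational curve of negative self-intersection, and the $(-1)$-curves in $Z$ are pairwise disjoint.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:points} all components of $Z$ are curves. Take $H$ as in Section~\ref{sec:curves}, and let $B\to\OO_H\to A$ be the projection triangle. By Propositions~\ref{prop:rigid} and~\ref{prop:cohomology} it suffices to show that $\supp A$ contains every component $C$ of $Z$.

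Suppose it does not contain $C$, and let $p\in C\cap H$. Then $p\notin\supp A$ by Lemma~\ref{lem:points}, so $B\simeq\OO_H$ near $p$. Hence $p$ is an isolated point of the support of $\sRHom(B,A_p)$. This complex has a nonzero direct summand supported at $p$, so it is not acyclic, which contradicts semiorthogonality.
\end{proof}

\section{The lattice of an admissible subcategory}\label{sec:lattice}

In this section $n=2$ and $\operatorname{char}\kk=0$. For a complex $A$ supported on $Z$, let $m_C(A)$ be the alternating sum of the lengths of its cohomology sheaves at the generic point of a component $C$. The divisor $c(A)=\sum_Cm_C(A)\,C$ represents $c_1(A)$. Riemann--Roch gives $\chi(A,A')=-c(A)\cdot c(A')$. Put
\[ \Lambda=\{c(A)\mid A\in\cA\}\subset\bigoplus_C\ZZ\cdot C. \]

\begin{lemma}\label{lem:unimodular}
The intersection form on $\Lambda$ is unimodular. In particular, $c$ identifies the numerical Grothendieck group of $\cA$ with $\Lambda$.
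\end{lemma}

\begin{proof}
For $p\in C\cap H$ and $A\in\cA$, Lemma~\ref{lem:represent} gives
\[ m_C(A)=\chi(\rho_p(A))=\chi(G_p,A)=-c(G_p)\cdot c(A). \]
So on the saturation $\Lambda'$ of $\Lambda$ every coordinate function is given by intersecting with an element of $\Lambda$. The coordinate functions generate $\Hom(\Lambda',\ZZ)$. Hence the map $\Lambda'\to\Hom(\Lambda',\ZZ)$ is injective, and its restriction to $\Lambda$ is surjective. Thus $\Lambda=\Lambda'$ is unimodular.
\end{proof}

\begin{theorem}\label{thm:lattice}
The lattice $\Lambda$ has a basis of effective divisors $D_1,\dots,D_r$ with $D_i\cdot D_j=-\delta_{ij}$ and $K_X\cdot D_i=-1$.
\end{theorem}

The proof rests on the classical fact that rational curves of self-intersection at most $-2$ do not survive a generic deformation (compare \cite{dF}). Since $X$ may have too few deformations, we deform only a neighborhood of $Z$.

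\begin{proof}
\emph{Step 1: the deformation.} Choose smooth irreducible very ample curves $H_1,\dots,H_s\not\subset Z$ whose classes span $\mathrm{NS}(X)_\QQ$. Let $B_a\to\OO_{H_a}\to A_a$ be their projection triangles. The equality $\chi(A_a,A)=\chi(\OO_{H_a},A)$ for $A\in\cA$ says that $c(A_a)\cdot\lambda=H_a\cdot\lambda$ for all $\lambda\in\Lambda$. By Lemma~\ref{lem:unimodular} the divisors $c(A_a)$ therefore span $\Lambda_\QQ$. Let $D$ be the effective divisor $\sum_{a,j}c(\cH^j(A_a))$.

Pick points $x_a\in H_a\setminus Z$ and two ample divisors which contain all $x_a$ and have no common point on $Z$. Their complements $U$ and $V$ are affine. The surface $X^\circ=U\cup V$ contains $Z$, and the curves $H_a\cap X^\circ$ are affine. Choose vector fields $v_1,\dots,v_m$ on $U\cap V$ whose \v Cech classes span $H^1(D,T_X|_D)$.

Let $\kk'$ be an algebraic closure of the field of rational functions $\kk(z_1,\dots,z_m)$, and let $R=\kk'[[t]]$. Glue the $t$-adic completions $\mathfrak U$ and $\mathfrak V$ of $U_R$ and $V_R$ by the automorphism $\exp(t\sum z_iv_i)$. The result is a smooth formal $R$-scheme $\fX$ with special fiber $X^\circ_{\kk'}$. Line bundles lift to $\fX$ because $H^2(X^\circ,\OO)=0$. Each $H_a\cap X^\circ$ lifts to a relative Cartier divisor $\mathfrak H_a$, because the obstructions lie in the first cohomology of its normal bundle.

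\emph{Step 2: lifting the triangles.} We lift each projection triangle to a triangle of perfect complexes $\mathfrak B_a\to\OO_{\mathfrak H_a}\to\mathfrak A_a$ on $\fX$. This is an instance of the deformation theory of \cite{BOR,BLOR}, and here it can be done by hand.

Represent $A_a[-1]\to B_a$ by a map of bounded complexes of vector bundles. Its cone resolves $\OO_{H_a}$, and as a graded bundle it is $B\oplus A$, with $B$ a subcomplex. Extend the graded bundles $B$ and $A$ trivially to $\mathfrak U$ and $\mathfrak V$. These formal schemes are affine, so on them $\OO_{\mathfrak H_a}$ is represented by differentials $d_U,d_V$ on $B\oplus A$ which lift the given one. On the overlap the two are identified by a chain isomorphism $g\equiv\mathrm{id}\pmod t$.

Suppose that $d_U,d_V,g$ preserve $B$ modulo $t^N$. The coefficients of $t^N$ in their components $B\to A$ form a cocycle of degree one in the \v Cech complex computing $\RHom(B_a,A_a)\otimes\kk'=0$. Write it as the coboundary of $(h_U,h_V,\eta)$, where $h_U,h_V\colon B\to A$ have degree $0$ and $\eta$ has degree $-1$. Conjugate by $1\pm t^Nh_U$ and $1\pm t^Nh_V$, and change $g$ by the homotopy $\pm t^N\eta$. With the appropriate signs, $B$ is now preserved modulo $t^{N+1}$. This process converges and produces a subcomplex $\mathfrak B_a$ with quotient $\mathfrak A_a$.

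The \v Cech complex computing $\RHom(\mathfrak B_a,\mathfrak A_b)$ consists of complete modules without $t$-torsion and is exact modulo $t$. Hence $\RHom(\mathfrak B_a,\mathfrak A_b)=0$ for all $a,b$.

\emph{Step 3: the generic fiber.} The support of $\bigoplus\mathfrak A_a$ is a closed formal subscheme whose special fiber lies set-theoretically in $Z$. It carries a lift of an ample line bundle, so by Grothendieck's existence theorem it is the completion of a projective $R$-scheme $W$. Let $\Gamma_1,\dots,\Gamma_l$ be the one-dimensional components of the generic fiber of $W$. After adjoining a root of $t$ to $R$ we may assume that they are geometrically irreducible.

The schemes $W\cap\mathfrak H_a$ are finite over $R$. So Propositions~\ref{prop:rigid} and~\ref{prop:cohomology} apply to the sum of our triangles on the rigid analytic generic fiber of $\fX$, taken over a completed algebraic closure. Each $\Gamma_i$ is thus a smooth rational curve with $\Gamma_i^2<0$, and those with $\Gamma_i^2=-1$ are pairwise disjoint.

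The closure $\overline\Gamma_i$ of $\Gamma_i$ in $W$ is flat over $R$, and it is a Cartier divisor on the regular formal scheme $\fX$. Its special fiber is an effective divisor $D_i$ supported on $Z$. Let $M$ be the stalk of $\cH^j(\mathfrak A_a)$ at the generic point of a component $C$ of $Z$, and let $\pi$ be a uniformizer of $R$. The associativity formula for multiplicities reads
\[ \operatorname{length}(M/\pi M)-\operatorname{length}(M[\pi])=\sum_im_{\Gamma_i}(\cH^j(\mathfrak A_a))\cdot\operatorname{mult}_C(D_i), \]
where $M[\pi]$ is the kernel of $\pi$. Combine it with the exact sequences
\[ 0\to\cH^j(\mathfrak A_a)/\pi\to\cH^j(A_a)\otimes\kk'\to\cH^{j+1}(\mathfrak A_a)[\pi]\to0. \]
Taking one value of $j$ gives $D_i\leq D$ for every $i$. Taking the alternating sum gives $c(A_a)=\sum_im_{\Gamma_i}(\mathfrak A_a)D_i$. Hence $\Lambda$ lies in the rational span of the $D_i$.

\emph{Step 4: each $\Gamma=\Gamma_i$ is a $(-1)$-curve.} The derivation $\partial/\partial z_b$ of $\kk'$ extends coefficientwise to $R$, and then to $\mathfrak U$ and $\mathfrak V$, since $U$ and $V$ are defined over $\kk$. On the overlap the two extensions differ by an $R$-linear vector field $\theta_b\equiv\pm tv_b\pmod{t^2}$. Applied to local equations of $\overline\Gamma$, they define sections of its normal bundle $N$ over $\mathfrak U$ and over $\mathfrak V$. So the image of $\theta_b$ in $H^1(\overline\Gamma,N)$ is zero.

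Since $D_i\leq D$, the fields $v_b$ span $H^1(D_i,T_X|_{D_i})$. By Nakayama's lemma the classes of $\theta_b/t$ generate the finite $R$-module $H^1(\overline\Gamma,T_{\fX/R}|_{\overline\Gamma})$. On the generic fiber the tangent bundle surjects onto $N$, and we conclude that $H^1(\Gamma,N)=0$. Thus $\Gamma^2\geq-1$, and so $\Gamma^2=-1$.

\emph{Step 5: conclusion.} The $\Gamma_i$ are disjoint $(-1)$-curves. Degrees of line bundles are constant on the flat families $\overline\Gamma_i$, so $D_i\cdot D_j=-\delta_{ij}$ and $K_X\cdot D_i=-1$. Every $\lambda\in\Lambda$ equals $-\sum(\lambda\cdot D_i)D_i$, so $\Lambda$ is a sublattice of $\bigoplus\ZZ D_i$. By Lemma~\ref{lem:unimodular} it is an orthogonal direct summand. A vector of square $-1$ in an orthogonal sum of two negative definite lattices lies in one of the summands. Therefore $\Lambda$ is spanned by a subset of the $D_i$.
\end{proof}

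\begin{remark}
By Theorem~\ref{thm:surface}, $r\geq1$ whenever $Z$ contains no curve of self-intersection at most $-3$. The argument above does not prove $r\geq1$ in general, since we cannot exclude that the complexes $\mathfrak A_a$ vanish on the generic fiber. This is the part of Question~\ref{q} that remains open for surfaces.
\end{remark}

\end{document}
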